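\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hx}{\hat\xi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\topc}[1]{[\![#1]\!]}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Causal rigidity of massive gravity}\\[8mm]
{\sc Abstract}
\end{center}

\noindent
Ghost-free massive gravity (mGR) is known to have backgrounds on which gravitons outrun light. We ask which of its exact solutions avoid this. For a flat fiducial metric and all three mass terms, we reduce the characteristic matrix of an arbitrary solution to a covariant quadratic form in four variables. In the minimal model, subluminal propagation on an open set forces the metric to be flat there. Whenever the quadratic and cubic mass couplings are non-negative and matter obeys the null energy condition, Minkowski space is the only nonsingular, asymptotically flat solution without superluminal characteristics. No weak field assumption is needed. The same holds for every $c_3>1/12$ if the two metrics are close, however large the curvature. This threshold is sharp: for every $c_3<1/12$ we construct curved, static solutions, with matter obeying the dominant energy condition, on which nothing outruns light. In vacuum, every globally weak nontrivial solution is superluminal for all parameter values, by an amount at least of first order in its amplitude.

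\newpage

\section{Introduction}

A field theory with the correct number of degrees of freedom may still propagate them too fast. The standard example is the charged spin~$3/2$ field, whose characteristic surfaces leave the light cone in an electromagnetic background~\cite{VZ}. Ghost-free massive gravity (mGR)~\cite{dRGT,HR} faces the same test, with its own solutions as backgrounds. Deser, Waldron and Zahariade~\cite{DWZ} developed this parallel. They obtained a Velo--Zwanziger condition for one mass term and a restricted field configuration, and argued that weak mGR fields are superluminal. They left open whether, once matter is coupled, there is any regime in which the cones of all modes are consistent.

Most evidence on this question comes from examples. Superluminal modes were found on special local configurations in~\cite{Gr,DW,DIOW}; see also~\cite{IO}. One objection to such examples is that they need not extend to solutions with physical sources~\cite{comment}. Time advances occur on pp-waves and in eikonal scattering~\cite{CLR,HJR}, whereas the decoupling limit has subluminal solutions with cosmological asymptotics~\cite{BCG}. On general backgrounds, a $7\times7$ characteristic matrix for all mass terms was derived in~\cite{DSWZ}, and hyperbolicity and birefringence of the minimal model were studied in~\cite{KW}. Most recently, de~Rham, Ko\.zuszek, Tolley and Wiseman~\cite{dRKTW} proved that two modes are exactly luminal when the cubic mass term is absent. They left the general behavior of the other three as an open problem.

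Our aim is to replace examples by statements about all solutions. The fiducial metric~$\eta$ will be flat, and matter, including light, will couple to the dynamical metric~$g$. Besides the graviton mass, the model has a quadratic and a cubic mass coupling, $b_2$ and~$b_3$. Their sum is related to the usual parameter~$c_3$ by $\alpha:=b_2+b_3=6c_3-1$. With the precise hypotheses given in the text, we prove the following.
\begin{enumerate}
\item[(i)] In the minimal model, $b_2=b_3=0$, causal propagation at a point forces the contorsion to vanish there. If $b_3\ne0$, it forces $\sqrt{g^{-1}\eta}$ to have a triple eigenvalue.
\item[(ii)] If $b_2,b_3\ge0$ and matter obeys the null energy condition (NEC), every nonsingular, asymptotically flat solution other than Minkowski space is superluminal somewhere. This remains true for all $\alpha>-1/2$ when $g$ is close to~$\eta$, with no smallness condition on its derivatives.
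\item[(iii)] For all parameters, the amplitude of a weak vacuum solution is bounded, on average, by the excess of its graviton speeds over that of light.
\item[(iv)] For every $\alpha<-1/2$ there are curved, asymptotically flat solutions, with matter obeying the dominant energy condition, that are causal everywhere.
\end{enumerate}
The key observation is that the matrix of~\cite{DSWZ} becomes symmetric in suitable variables. Absence of spacelike characteristics is then a definiteness condition, which can be tested on subspaces without computing a determinant. For~(ii), definiteness forces the cones of~$g$ to contain those of~$\eta$, and also forces $g$ to focus light rays. An argument of the type introduced by Penrose, Sorkin and Woolgar~\cite{PSW} shows that only flat space does both.

\section{Massive gravity}

We use signature $(-+++)$ and set $8\pi G=1$. The fiducial vierbein is $f^a=dx^a$. The dynamical one is defined by $f^a=F^a{}_be^b$, where $F=\sqrt{g^{-1}\eta}$ is the principal square root. Thus $F_{ab}$ is symmetric and the eigenvalues of~$F$ have positive real parts. Latin indices from the start of the alphabet refer to the frame~$e^a$. With $\sigma_n$ the elementary symmetric polynomials of~$F$, the field equations are
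\begin{equation}\label{eom}
G_{ab}+m^2V_{ab}=T_{ab}\,,\qquad V^a{}_b:=\frac{\partial U}{\partial F^b{}_a}\,,\qquad U:=b_0\sigma_1+b_1\sigma_2+b_2\sigma_3+b_3\sigma_4\,.
\end{equation}
We require Minkowski space to be a solution, with Fierz--Pauli mass $m>0$:\footnote{In the notation of~\cite{DWZ}, $(b_0,b_1,b_2,b_3)$ is proportional to $(3\beta_0,\beta_1,\beta_2,3\beta_3)$.}
\[
b_0+3b_1+3b_2+b_3=0\,,\qquad b_1+2b_2+b_3=1\,.
\]
Matter is minimally coupled to~$g$, so $T_{ab}$ is conserved. We assume that matter is not itself superluminal, in the sense that its equations determine $\nabla_cT_{ab}$ from data on any spacelike hypersurface. Causal terminology refers to~$g$ unless stated otherwise.

We identify bivectors with two-forms and set $\ip{W}{W'}:=\frac12W_{ab}W'^{ab}$, an inner product of signature $(3,3)$. Three operators on bivectors will appear:
\[
\sS W:=FW+WF\,,\qquad (\sM W)^{ab}:=\tfrac12\sM^{ab}{}_{cd}W^{cd}\,,\qquad \chi:=\sM\,\sS^{-1}\,,
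\]
where $\sM^{ab}{}_{cd}:=\partial^2U/\partial F^c{}_a\partial F^d{}_b$. If $F$ is diagonal with eigenvalues~$\lambda_a$, then on $e^a\wedge e^b$ the operators $\sS$ and $\sM$ have eigenvalues
\begin{equation}\label{eig}
\lambda_a+\lambda_b\qquad\text{and}\qquad b_1+b_2(\lambda_c+\lambda_d)+b_3\lambda_c\lambda_d\,,
\end{equation}
with $\{a,b,c,d\}=\{0,1,2,3\}$. The tensors that can be diagonalized by a Lorentz transformation include an open set. Covariant identities rational in~$F$ therefore need only be checked for diagonal~$F$. In particular, the three operators are symmetric and commute, \eqref{eig} always gives the spectra, and $\sS$ is invertible. As in~\cite{DWZ,DSWZ}, we work on the branch where $\sM$ is invertible too.

\section{Constraints}

Because the fiducial connection vanishes, the contorsion $K^{ab}$ is the spin connection of~$e^a$. To keep track of epsilon symbols, introduce generators~$\theta_a$ that anticommute with each other and with one-forms. Omitting wedges, put
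\[
e:=e^a\theta_a\,,\quad f:=f^a\theta_a\,,\quad K:=\tfrac12K^{ab}\theta_a\theta_b\,,\quad R:=\tfrac12R^{ab}\theta_a\theta_b\,,
\]
\[
M:=b_1e^2+2b_2ef+b_3f^2\,,\qquad N:=b_2e+b_3f\,,
\]
where $R^{ab}$ is the curvature two-form. Of these, only $K$ is odd. A bivector $W=\frac12W^{ab}\theta_a\theta_b$ acts as an even derivation by $W\circ\theta_b=W^a{}_b\theta_a$. The same formula defines an odd derivation~$K\circ$, and $K\circ W=-W\circ K$. Both derivations annihilate elements of degree four in~$\theta$. We also need the even derivation $D$ with $D\theta_a=e_a$. All three act trivially on differential forms. One finds
\[
De=0\,,\qquad DW=-W\circ e\,,\qquad DK=-K\circ e\,,\qquad D(W\circ f)=-\sS W\,,
\]
where the last expression is a two-form.

The structure equations now read
\begin{equation}\label{struct}
\nabla e=0\,,\qquad\nabla f=K\circ f\,,\qquad \nabla K=R+\tfrac12K\circ K\,,\qquad\nabla R=0\,.
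\end{equation}
Solutions obey the symmetry, curled symmetry and vector constraints of~\cite{DSWZ},
\begin{equation}\label{con}
Df=0\,,\qquad D(K\circ f)=0\,,\qquad MK=0\,.
\end{equation}
The first says that $F$ is symmetric, and the second is its curl. The third is equivalent to $\nabla^aV_{ab}=0$, so conserved matter does not alter it. Its curl is the scalar constraint
\begin{equation}\label{scalar}
MR+\tfrac12M\,K\circ K+2N(K\circ f)K=0\,.
\end{equation}
To turn a four-form of degree four in $\theta$ into a number, we use the linear functional normalized by $\topc{e^0e^1e^2e^3\theta_0\theta_1\theta_2\theta_3}=-\frac12$. By~\eqref{eig}, for any two-form~$\Phi$,
\begin{equation}\label{pair}
\topc{\Phi MW}=\ip{\Phi}{\sM W}\,,\qquad\text{so that}\qquad \topc{MR}=\tfrac14\sM^{abcd}R_{abcd}\,.
\end{equation}

\section{Characteristic form}

Let $\xi=\xi_ae^a$ be the normal of a hypersurface, with $\xi^2:=\xi_a\xi^a\ne0$, and put $\hx:=\xi^a\theta_a$. Let the frame components of $(F,K,R)$ be continuous across the surface, while their gradients jump by $\xi$ times $(\delta F,\delta K,\delta R)$. We take $\xi$ to be non-characteristic for matter, so that $\delta T_{ab}=0$; this is automatic for timelike~$\xi$. The covector $\xi$ is \emph{characteristic} if~\eqref{struct} and the gradients of \eqref{eom}, \eqref{con} and~\eqref{scalar} allow a nonzero jump. This is the criterion of~\cite{DWZ,DSWZ}, written in the dynamical frame.\footnote{Those works vary $e^a$ with $f^a$ fixed. Passing to frame components is an invertible change of the jump variables.}

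Equations~\eqref{struct} give $\xi\,\delta f=\xi\,\delta K=\xi\,\delta R=0$. Using the symmetries of $F$ and of the Riemann tensor, we obtain
\[
\delta F_{ab}=\pi\,\xi_a\xi_b\,,\qquad\delta K=\xi W\,,
\]
\[
\delta R_{abcd}=-\tfrac12\big(\xi_a\xi_c\gamma_{bd}-\xi_b\xi_c\gamma_{ad}-\xi_a\xi_d\gamma_{bc}+\xi_b\xi_d\gamma_{ac}\big)\,.
\]
Here $\pi$ is a number, $W$ a bivector, and $\gamma$ a symmetric tensor transverse to~$\xi$. Note that $\delta f=\pi\xi\hx$. Define
\[
Y_{bd}:=\sM_{abcd}\,\xi^a\xi^c\,,\qquad P(\xi):=\tr Y^2-\tfrac12(\tr Y)^2\,,
\]
and let $\Pi$ project orthogonally to~$\xi$. Then $\delta V=\pi Y$ and $\delta G=-\frac12\xi^2(\gamma-\Pi\tr\gamma)$. The field equations therefore fix $\gamma$, and~\eqref{pair} gives
\begin{equation}\label{gamma}
\gamma=\frac{2m^2\pi}{\xi^2}\big(Y-\tfrac12\Pi\tr Y\big)\,,\qquad \topc{M\,\delta R}=-\frac{m^2P(\xi)}{\xi^2}\,\pi\,.
\end{equation}

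The contorsion enters through two two-forms $p$ and $q$, defined by
\[
p:=e^aK_{ab}\,\xi^b\,,\qquad \ip{\Phi}{q}:=2\topc{\Phi N\hx K}\quad\text{for all two-forms }\Phi\,.
\]
The jumps of the last two constraints in~\eqref{con} are
\begin{equation}\label{jump1}
\xi\wedge(\sS W-\pi p)=0\,,\qquad \ip{\xi\wedge A'}{\sM W+\pi q}=0\quad\text{for all one-forms }A'\,.
\end{equation}
The part of the jump of~\eqref{scalar} that involves $W$ is $\xi E$, where
\[
E:=M\,W\circ K+2N(W\circ f)K-2N(K\circ f)W\,.
\]
The symmetry of the characteristic matrix rests on the identity
\begin{equation}\label{key}
\xi E=pMW+2(\sS W)N\hx K-(W\circ\hx)\,M\kappa\,,\qquad \kappa:=K\circ e=\kappa^a\theta_a\,,
\end{equation}
which we now derive from the first two constraints in~\eqref{con}.

Both sides are linear in $(b_1,b_2,b_3)$. It thus suffices to treat $M=n^2$ and $N=vn$, where $n=ue+vf$ and $u,v$ are numbers. From $K\circ(n^2W)=0$ we get $n^2\,W\circ K=2n(K\circ n)W$, and hence
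\[
E=2n\big[u\,\kappa W+v\,(W\circ f)K\big]\,.
\]
The product $\hx E$ has degree five in $\theta$ and vanishes. Applying $D$ to it, and using $Dn=0$, gives
\begin{equation}\label{half}
\xi E=-\hx\,DE=2(\sS W)N\hx K-2n\hx\big[u(D\kappa)W-\kappa\,W\circ n\big]\,.
\end{equation}
Next let $D'$ be the odd derivation with $D'\theta_a=\kappa_a$ that acts trivially on forms. Then $D'\hx=p$ and $D'W=-W\circ\kappa$. The curled symmetry constraint says $D'f=0$, so $D'n=-uD\kappa$. Consequently
\begin{align*}
0&=D'(\hx n^2W)=p\,n^2W+2u\,n\hx(D\kappa)W+\hx n^2\,W\circ\kappa\,,\\
0&=W\circ(\hx n^2\kappa)=(W\circ\hx)n^2\kappa+2n\hx\kappa\,W\circ n+\hx n^2\,W\circ\kappa\,.
\end{align*}
Subtracting these and substituting in~\eqref{half} proves~\eqref{key}.

The last term of~\eqref{key} vanishes on solutions, since $M\kappa=-D(MK)$. The jump of the scalar constraint is therefore
\begin{equation}\label{jump2}
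\ip{p}{\sM W}+\ip{q}{\sS W}+z\,\pi=0\,,\qquad z:=z_1-\frac{m^2P(\xi)}{\xi^2}\,,
\end{equation}
where the variation of $f$ contributes
\[
z_1:=2\topc{N\xi\hx\,(R+\tfrac12K\circ K)+b_3\,\xi\hx\,(K\circ f)K+N\big(K\circ(\xi\hx)\big)K}\,.
\]
This is a quadratic polynomial in~$\xi$, and it vanishes if $b_2=b_3=0$. We solve the first equation of~\eqref{jump1} by $\sS W=\xi\wedge A+\pi p$, with $A$ a one-form defined modulo~$\xi$. The second equation of~\eqref{jump1} and Equation~\eqref{jump2} then say that the $A$ and $\pi$ derivatives of the following quadratic form vanish.

\begin{result}\label{r1}
On any solution, and for any parameters, $\xi$ is characteristic if and only if the quadratic form
\begin{equation}\label{H}
\cH_\xi(A,\pi):=\ip{\Phi}{\chi\Phi}+2\pi\ip{q}{\Phi}+\pi^2\big(z-\ip pq\big)\,,\qquad\Phi:=\xi\wedge A+\pi p\,,
\end{equation}
in the four variables $(A\bmod\xi,\ \pi)$ is degenerate.
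\end{result}

In Minkowski space $\cH_\xi=\frac12\ip{\xi\wedge A}{\xi\wedge A}+\frac32m^2\xi^2\pi^2$, which is negative definite for timelike~$\xi$. We call a point of a solution
\begin{itemize}
\item \emph{regular} if $\cH_\xi$ is negative definite for some timelike~$\xi$;
\item \emph{causal} if $\cH_\xi$ is negative definite for every timelike~$\xi$;
\item \emph{superluminal} if some timelike $\xi$ is characteristic, so that a spacelike surface element can carry a shock.
\end{itemize}
Points where the fields are sufficiently weak are regular. The signature of $\cH_\xi$ is even in $\xi$ and can change only where the form degenerates. Hence a regular point is either causal or superluminal. Likewise, a connected solution with one regular point and no superluminal points is causal everywhere.

For later use, consider $F=\operatorname{diag}(\lambda_0,\lambda,\lambda,\lambda)$ and $\xi^a=(\omega,\bm k)$. On electric and magnetic bivectors, $\sM$ and $\chi$ have eigenvalues
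\[
\mu_E=b_1+2b_2\lambda+b_3\lambda^2\,,\qquad\mu_B=b_1+b_2(\lambda_0+\lambda)+b_3\lambda_0\lambda\,,
\]
and $\chi_E=\mu_E/(\lambda_0+\lambda)$, $\chi_B=\mu_B/2\lambda$. On $\xi^\perp$, the tensor $Y$ has eigenvalues $\mu_E\xi^2$ and, twice, $\mu_B\bm k^2-\mu_E\omega^2$. Thus, for $A_0=0$,
\begin{equation}\label{iso}
\begin{split}
\ip{\xi\wedge A}{\chi(\xi\wedge A)}&=-\chi_E\,\omega^2\bm A^2+\chi_B(\bm k\times\bm A)^2\,,\\
-P(\xi)/\xi^2&=\mu_E\big[\tfrac32\mu_E\,\xi^2+2(\mu_B-\mu_E)\bm k^2\big]\,.
\end{split}
\end{equation}
As a check, set $K=T=b_3=0$, so that $z_1=b_2m^2V(\xi,\xi)$. The squared speeds of helicities one and zero, relative to light, are then
\[
\frac{\chi_B}{\chi_E}\qquad\text{and}\qquad\frac{4\mu_E\mu_B-\mu_E^2+2b_2V^1{}_1}{3\mu_E^2+2b_2V^0{}_0}\,.
\]
For $\lambda_0=1$ these agree with the values tabulated in~\cite{dRKTW}.

\section{Local obstructions}\label{local}

Throughout this section we fix a causal point, and let $\xi$ approach the light cone from inside.

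\paragraph{The minimal model.} For $b_2=b_3=0$ we have $\sM=1$ and $q=z_1=0$, so
\[
\cH_\xi=\ip{\Phi}{\sS^{-1}\Phi}+\tfrac32m^2\xi^2\pi^2\,.
\]
For null $\xi$, the form $\ip{\Phi}{\sS^{-1}\Phi}$ must therefore be non-positive on the span of $p$ and the three-dimensional space $\{\xi\wedge A\}$. This form has signature $(3,3)$, because $\sS$ stays invertible along the segment joining $F$ to the identity. It cannot be non-positive on a four-dimensional subspace. Hence $\xi\wedge p=0$ for every null~$\xi$.

The vector $J(\xi)$ dual to $\xi\wedge p$ is quadratic in $\xi$ and vanishes on the light cone, so it is $\xi^2$ times a fixed vector. Since $\xi\cdot J=0$, it vanishes identically. Write $p=\tau_b\xi^b$, with $\tau_b=e^aK_{ab}$. We have shown that $(*\tau_b)_{cd}$ is antisymmetric in $b,c$, and hence totally antisymmetric. Therefore $\tau_b=e_b\wedge v$ for some one-form~$v$. The map $K\mapsto\tau$ is injective, by the uniqueness of the Levi-Civita connection, so $K_{ab}=e_av_b-e_bv_a$. The vector constraint $e^2K=0$ now gives $v=0$.

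\begin{result}\label{r2}
In the minimal model, every regular point with $K\neq0$ is superluminal. If a solution is causal on an open set, then $g$ is flat there. No energy condition is required.
\end{result}

\paragraph{The cubic mass term.} Return to general parameters. Every term of $\cH_\xi(0,1)$ except $-m^2P/\xi^2$ stays bounded as $\xi$ tends to a null vector~$k$. So causality requires $P(k)\le0$. Let $a,a'$ be orthonormal and orthogonal to~$k$, and put $u=a+ia'$. Since $Yk=0$, only the components of $Y$ along $a$ and $a'$ contribute to its traces. This gives, at any point of any solution,
\begin{equation}\label{Ppos}
P(k)=\tfrac12|Y(u,u)|^2\ge0\,.
\end{equation}
By~\eqref{eig}, $\sM W=b_3FWF+BW+WB$, where
\[
B=\tfrac12(b_1+b_2\sigma_1+b_3\sigma_2)-(b_2+b_3\sigma_1)F+b_3F^2\,.
\]
The terms in $B$ drop out of $Y(u,u)=\ip{k\wedge u}{\sM(k\wedge u)}$, because $k$ and $u$ span a totally null plane. Thus
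\[
Y(u,u)=b_3\big[F(k,k)F(u,u)-F(k,u)^2\big]\,.
\]
Every totally null complex plane arises in this way. If $b_3\neq0$, then at a causal point $F$ must be degenerate on all of them.

Write complex null vectors as spinor products $o\,\iota$. The polynomial $F(o\iota,o\iota)$ is quadratic in each spinor, and its discriminant in either one vanishes identically. An irreducible factor occurring only once would produce a simple root in one spinor for generic values of the other. So the polynomial is a perfect square, and $F=\lambda+w\otimes w$ for some complex $\lambda$ and~$w$. Being at least a triple eigenvalue of a real matrix, $\lambda$ is real.\footnote{This is the Lorentzian form of the algebraic step in the Cartan--Schouten characterization of conformally flat hypersurfaces.}

\begin{result}\label{r3}
If $b_3\ne0$, a regular point is superluminal unless $F-\lambda$ has rank at most one there, for some real~$\lambda$.
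\end{result}

The pole responsible for this effect comes from the curvature jump in~\eqref{gamma}, which mixes helicities two and zero. It is absent from $\cH_\xi$ in the models treated in~\cite{dRKTW}.

\paragraph{Nested cones.} For a real eigenvalue $\lambda$ of~$F$, define
\[
\zeta(\lambda):=b_1+b_2\tr F+b_3\lambda(\tr F-\lambda)\,.
\]
We now assume that
\begin{equation}\label{star}
b_2,b_3\ge0\,,\qquad\text{or}\qquad\zeta(\lambda)>0\ \text{ for every real eigenvalue $\lambda$ of $F$}\,.
\end{equation}
At $F=1$ we have $\zeta=1+2\alpha$. So for $\alpha>-1/2$, the second alternative holds whenever the eigenvalues of $F$ lie in a certain neighborhood of unity, which depends only on $b_2$ and~$b_3$.

We use the classification of symmetric Lorentzian tensors into types I--IV~\cite[\S4.3]{HE}. In four dimensions every type has a unit spacelike eigenvector. In three dimensions, types III and IV take both signs on null vectors. A three-dimensional tensor that is non-negative on null vectors is thus of type I or~II, and the normal forms show that it equals
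\begin{equation}\label{nf}
\beta+w_1\otimes w_1+w_2\otimes w_2\,.
\end{equation}
Here $w_1,w_2$ are orthogonal, $w_1$ is spacelike, null or zero, and $w_2$ is spacelike or zero. Such a tensor has a spacelike eigenvector, and $\beta$ is the eigenvalue of its causal eigenvectors.

Let $u$ now be a unit spacelike eigenvector of~$F$, with eigenvalue~$\lambda$. For $n\in u^\perp$ put $W=*(u\wedge n)$. Equation~\eqref{eig} gives
\[
\ip{W}{\chi W}=-\Xi(n,n)\,,\qquad\Xi:=\zeta(\lambda)\,\Lambda-(b_2+b_3\lambda)\,,\qquad \Lambda:=\big(\tr F-\lambda-F|_{u^\perp}\big)^{-1}.
\]
The real eigenvalues of $\Lambda$ are positive. If $n$ is spacelike, then $W=\xi\wedge A$ with $\xi$ timelike, and so $\Xi(n,n)=-\cH_\xi(A,0)>0$. Hence $\Xi$ is non-negative on null vectors and has the form~\eqref{nf}.

The first alternative in~\eqref{star} also implies $\zeta(\lambda)>0$. Indeed, $\zeta(\lambda)=0$ would contradict $\Xi(n,n)>0$. A spacelike eigenvector of $\Xi$ is then an eigenvector of~$\Lambda$, and evaluating $\Xi$ on it fixes the sign of $\zeta(\lambda)$.

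In either case, then, $\Lambda$ has the form~\eqref{nf}. So does $F|_{u^\perp}=\tr F-\lambda-\Lambda^{-1}$, since $x\mapsto-1/x$ has positive derivative for $x>0$. Let $\lambda_0$ be the eigenvalue of its causal eigenvectors. Repeating the argument with a spacelike eigenvector in $u^\perp$ shows that $\lambda\ge\lambda_0$. Therefore
\[
F=\lambda_0+\sum_{i=1}^3w_i\otimes w_i\,,
\]
where the $w_i$ are mutually orthogonal and are spacelike or zero, except that $w_1$ may be null. The spectrum of $F$ is real and consists of $\lambda_0$ and $\lambda_i:=\lambda_0+w_i^2$. For every $g$-null vector~$k$ we obtain
\begin{equation}\label{nest}
\eta(k,k)=g(Fk,Fk)=\sum_i(\lambda_0+\lambda_i)(w_i\cdot k)^2\,,\qquad -V(k,k)=\sum_i\mu_i\,(w_i\cdot k)^2\,.
\end{equation}
Here $\mu_1=b_1+b_2(\lambda_2+\lambda_3)+b_3\lambda_2\lambda_3$ and its cyclic permutations are eigenvalues of~$\sM$. These formulas are immediate for diagonal~$F$, and follow by continuity when $w_1$ is null. They show that light is at least as fast as the fiducial cone and that, when the $\mu_i$ are positive, the effective stress tensor $-m^2V$ obeys the NEC.\footnote{The NEC for this tensor was studied in~\cite{BMV}. Here it follows from causal propagation.}

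\section{Global rigidity}

Write $x=(t,\bm x)$ and $r=|\bm x|$. We call a smooth solution on $\mathbb R^4$ \emph{isolated} if its Cartesian components satisfy two conditions:
\begin{enumerate}
\item[(a)] $g$ takes values in a compact set on which the principal root $F$ exists, $\sM$ is invertible and $g^{tt}<0$. Each derivative of $g$ is bounded.
\item[(b)] $|\partial^j(g-\eta)|\le C(1+r)^{-1-\nu}$ for $j=0,1,2$, uniformly in $t$, for some $C,\nu>0$.
\end{enumerate}
The constants may be arbitrarily large, and no symmetry is assumed. The falloff accommodates both Yukawa tails and the $(|t|+r)^{-3/2}$ decay of massive radiation.

Consider an isolated solution without superluminal points. Suppose that $T$ obeys the NEC and that~\eqref{star} holds everywhere. Points at large $r$ are regular, so all points are causal and Section~\ref{local} applies. The eigenvalues of $\sM$ are real, never vanish, and approach unity at large~$r$. By~(a) they have a positive lower bound. Equations~\eqref{eom} and~\eqref{nest} then give a constant $c>0$ such that
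\begin{equation}\label{focus}
\Ric(k,k)\ \ge\ c\,\eta(k,k)\ \ge\ 0\qquad\text{for every $g$-null }k\,.
\end{equation}
We will show that this forces the two cones to coincide. The strategy of constructing a fastest causal curve and then focusing it comes from~\cite{PSW}; see also~\cite{Olum,GW,Chr}. The first inequality in~\eqref{focus} takes the place of a genericity or stationarity assumption.

\paragraph{The time advance.} By~\eqref{focus}, no $\eta$-timelike vector is $g$-null. The future $\eta$-timelike vectors form a connected set, and $\partial_t$ is $g$-timelike at large~$r$. So every $\eta$-causal vector is $g$-causal. This inclusion also holds for limits of values of~$g$, so $\partial_t$ is uniformly timelike. Parametrize causal curves $\Gamma$ by~$t$. By (a) and~(b), there are a constant $c'>0$ and a function $\psi(r)=C'(1+r)^{-1-\nu}$ such that
\begin{equation}\label{speed}
|\dot{\bm x}|\le1+\psi(r)\,,\qquad g(\dot\Gamma,\partial_t)\le-c'\,,\qquad|\partial g|\le\psi(r)\,.
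\end{equation}

Fix a unit vector $\bm n$ and put $y=\bm n\cdot\bm x$. The \emph{advance} of a causal curve is $\Delta(\Gamma):=\int(\dot y-1)\,dt$, which depends only on its endpoints. Suppose $\Gamma$ stays in $r\ge\varrho$, where $\varrho\ge0$, and put $\psi_\varrho(y):=\psi(\max(|y|,\varrho))$. The inequality $\dot y\le1+\psi_\varrho$ is equivalent to $\dot y-1\le\dot y\,\psi_\varrho/(1+\psi_\varrho)$, so
\begin{equation}\label{adv}
\Delta(\Gamma)\le\int_{y_{\rm initial}}^{y_{\rm final}}\frac{\psi_\varrho}{1+\psi_\varrho}\,dy\,.
\end{equation}
Taking $\varrho=0$ shows that the supremum $\Delta_*$ of all advances is finite. Suppose that $\Delta_*>0$.

\paragraph{A fastest curve.} Choose causal curves $\Gamma_j$ whose positive advances tend to~$\Delta_*$. Extend each to all $t$ by straight rays with velocity~$\bm n$. These rays are causal and do not change the advance. The bound~\eqref{adv} tends to zero as $\varrho\to\infty$, so for large $j$ the curves meet a fixed cylinder $r\le\varrho$. Translate each curve in time, together with the metric, so that this happens at $t=0$.

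By the Arzel\`a--Ascoli theorem, a subsequence of the translated metrics $g_j$ converges smoothly on compact sets to a metric~$g_\infty$, and the curves converge locally uniformly to a $g_\infty$-causal curve~$\Gamma$. The limit metric still satisfies \eqref{focus} and~\eqref{speed}. Moreover, a compact smooth $g_\infty$-timelike curve is $g_j$-timelike for large~$j$. Hence two points that are chronologically related in $g_\infty$ have advance at most~$\Delta_*$.

No advance is lost in this limit. Every subarc of $\Gamma_j$ has advance between $-2\Delta_*$ and~$\Delta_*$, since the total is positive and the two remaining arcs contribute at most $\Delta_*$ each. Thus $|y-t|$ is bounded along all the~$\Gamma_j$, uniformly in~$j$, and also along~$\Gamma$. By~\eqref{adv}, the advance gained in $|t|>t_0$ has an upper bound that is independent of $j$ and tends to zero as $t_0\to\infty$. Therefore
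\begin{equation}\label{max}
\liminf_{t_0\to\infty}\Delta\big(\Gamma|_{[-t_0,t_0]}\big)\ge\Delta_*\,.
\end{equation}
The bound on $|y-t|$ also shows that $\int\psi\,dt$ converges along~$\Gamma$.

\paragraph{The curve is a complete null line.} We now work in~$g_\infty$. Suppose $\Gamma(t_2)$ lies in the chronological future of $\Gamma(t_1)$. Then so does the earlier point $\Gamma(t_2)-\tau_0\partial_t$, for small $\tau_0>0$. Continue from there along $\Gamma(t)-\tau(t)\partial_t$, where
\[
\dot\tau=-\ell\,\psi\,\tau\,,\qquad\tau(t_2)=\tau_0\,.
\]
By~\eqref{speed}, the extra velocity $-\dot\tau\,\partial_t$ lowers the squared norm of the tangent by at least $2c'\ell\psi\tau$. As long as $|\dot\tau|\le1$, moving the base point raises it by at most a fixed multiple of $\psi\tau$. Choosing $\ell$ large and then $\tau_0$ small makes the new curve timelike. Since $\int\psi\,dt$ converges, $\tau$ has a positive limit. For large $t_0$, the points $\Gamma(-t_0)$ and $\Gamma(t_0)-\tau(t_0)\partial_t$ are chronologically related and, by~\eqref{max}, have advance greater than~$\Delta_*$. This is impossible. So $\Gamma$ is achronal, and is therefore a null geodesic.

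Let $k$ be its affinely parametrized tangent. The energy ${\mathcal E}=-g_\infty(k,\partial_t)$ is comparable to $k^t$, and the geodesic equation bounds $|d\log{\mathcal E}/dt|$ by a multiple of~$\psi$. Thus $k^t$ is bounded above and away from zero, and $\Gamma$ is complete.

\paragraph{Focusing.} A complete null geodesic with $\Ric(k,k)\ge0$ everywhere, and $\Ric(k,k)>0$ somewhere, has conjugate points and is not achronal~\cite[Propositions 4.4.5 and 4.5.12]{HE}. Hence $\Ric(k,k)=0$ along~$\Gamma$. By~\eqref{focus}, $\Gamma$ is then $\eta$-null, so $\dot y\le1$. This contradicts~\eqref{max}.

We conclude that $\Delta_*=0$ for every~$\bm n$, so every $g$-causal vector is $\eta$-causal. The cones coincide, and $F$ is a multiple $\lambda(x)$ of the identity. Then $V^a{}_b=(b_0+3b_1\lambda+3b_2\lambda^2+b_3\lambda^3)\delta^a_b$, and its conservation gives $(b_1+2b_2\lambda+b_3\lambda^2)\,d\lambda=0$. The prefactor is the eigenvalue of $\sM$ and does not vanish. So $\lambda$ is constant, and $\lambda=1$ by~(b).

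\begin{result}\label{r4}
Let $b_2,b_3\ge0$, and let matter obey the NEC. Then every isolated solution other than $g=\eta$ has a superluminal point. For arbitrary parameters, the same is true of isolated solutions on which $\zeta(\lambda)>0$ for all real eigenvalues $\lambda$ of~$F$. For $\alpha>-1/2$, this includes all those whose eigenvalues stay in a fixed neighborhood of unity.
\end{result}

\section{Weak vacuum fields}

In vacuum we can treat all parameters and bound the size of the effect from below. Set $m=1$ and $T=0$. Let $h=g-\eta$ obey $|h|+|\partial h|+|\partial^2h|\le\epsilon$ on a Euclidean four-ball ${\mathcal B}$ of radius $\varrho$ about the origin. Put
\[
\varphi:=F-1=-\tfrac12h+O(h^2)\,,\qquad Q:=|h|^2+|\partial h|^2+|h||\partial^2h|\,.
\]
In this section the constants $C$ depend only on $b_2$ and~$b_3$.

Take $\xi^a=(\omega,\bm n)$ with $|\bm n|=1$, so that $\omega$ is the speed of the front in the frame~$e^a$. Define the \emph{speed excess} $s(x)$ as the supremum of $\omega-1$ over characteristic covectors with $\omega>1$, and as zero if there are none. For small $\epsilon$, the form $\cH_\xi$ is negative definite when $\omega\ge2$. Hence $s\le1$, and $\cH_\xi$ is negative definite for all $\omega>1+s$. The estimates below are for $1<\omega\le3$.

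Let $\sS_\varphi W:=\varphi W+W\varphi$. Expanding~\eqref{eig} gives
\[
\sM=1+\alpha(\tr\varphi-\sS_\varphi)+O(\varphi^2)\,,\qquad 2\chi=1+\alpha\tr\varphi-(\alpha+\tfrac12)\sS_\varphi+O(\varphi^2)\,.
\]
For a unit spatial $A$ orthogonal to $\bm n$, it follows that
\begin{equation}\label{vec}
2\cH_\xi(A,0)=\xi^2\big(1+O(\epsilon)\big)-(\alpha+\tfrac12)\varphi(\xi,\xi)+O(Q)\,.
\end{equation}
When $\alpha=-1/2$ we use the scalar entry instead. The expansion of $\sM$ yields
\[
P=-\tfrac32(\xi^2)^2-2\alpha\,\xi^2\big[\xi^2\tr\varphi-\varphi(\xi,\xi)\big]+P_2\,,
\]
where $P_2$ is a quartic with coefficients $O(\varphi^2)$. By~\eqref{Ppos}, $P_2\ge0$ at $\omega=1$, so $-P_2/\xi^2\ge-C|\varphi|^2$. Varying $\sM$ in~\eqref{pair} and using the field equations gives
\[
z_1=-\alpha\,G(\xi,\xi)+O(Q)=\alpha\big[\xi^2\tr\varphi-\varphi(\xi,\xi)\big]+O(Q)\,.
\]
Since $p$ and $q$ are $O(\partial h)$, we obtain
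\begin{equation}\label{sca}
\cH_\xi(0,1)\ge\tfrac32\xi^2\big(1+O(\epsilon)\big)-3\alpha\,\varphi(\xi,\xi)-CQ\,.
\end{equation}

Let $\varsigma=1$ if $\alpha>-1/2$, and $\varsigma=-1$ otherwise. Let $\omega$ decrease to $1+s$ in~\eqref{vec}, or in~\eqref{sca} if $\alpha=-1/2$. For every $k=(1,\bm n)$ this gives $\varsigma\,h(k,k)\le C(s+Q)$, and hence
\[
|h(k,k)|\le-\varsigma\,h(k,k)+C(s+Q)\,.
\]
The scalar constraint says that the Ricci scalar is $O(Q)$, so the trace of~\eqref{eom} gives $\tr h=O(Q)$. Choose nine constant vectors $k_i=(1,\bm n_i)$ whose squares span the trace-free symmetric tensors. Then
\begin{equation}\label{point}
|h|\le-C\varsigma\sum_ih(k_i,k_i)+C(s+Q)\,.
\end{equation}

We finish with a standard test function argument. The weight $w=\exp(-\delta\sqrt{1+|x|^2})$, with $0<\delta\le1$, obeys $|\partial w|+|\partial^2w|\le C\delta w$. Since $V=\frac12(h-\eta\tr h)+O(h^2)$, the field equations express each component of $h$ as a constant linear combination of second derivatives of~$h$, up to $O(Q)$. Integrating by parts in these terms, and in $\int w|\partial h|^2$, gives
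\[
\Big|\int_{\mathcal B}w\,h_{\mu\nu}\Big|\le C\delta\int_{\mathcal B}w|h|+C\int_{\mathcal B}wQ+C\epsilon\varrho^3e^{-\delta\varrho}\,,\qquad
\int_{\mathcal B}wQ\le C\epsilon\int_{\mathcal B}w|h|+C\epsilon\varrho^3e^{-\delta\varrho}\,.
\]
The last term in each bound accounts for the boundary. Now integrate~\eqref{point} against~$w$. For small $\delta$ and $\epsilon$, the multiples of $\int w|h|$ on the right can be absorbed on the left.

\begin{result}\label{r5}
For any $b_2,b_3$ there are $\epsilon_0,\delta,C>0$ such that every smooth vacuum solution on ${\mathcal B}$ with $|h|+|\partial h|+|\partial^2h|\le\epsilon\le\epsilon_0$ obeys
\[
\int_{\mathcal B}w\,|h|\ \le\ C\int_{\mathcal B}w\,s+C\epsilon\,\varrho^3e^{-\delta\varrho}\,.
\]
In particular, a solution that is this weak on all of $\mathbb R^4$ and has no superluminal point is $g=\eta$. No falloff is assumed.
\end{result}

\section{Causal solutions}

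We now show that the bound $\alpha>-1/2$ in Result~\ref{r4} cannot be lowered. Fix any parameters with $\alpha<-1/2$, keep $m=1$, and consider
\[
g=-\lambda_0^{-2}dt^2+\lambda^{-2}d\bm x^2\,,\qquad\lambda_0=1+\epsilon\Psi\,,\qquad\Psi:=(1+r^2/L^2)^{-2}\,,
\]
with $\epsilon>0$ small and $L$ large. Then $F=\operatorname{diag}(\lambda_0,\lambda,\lambda,\lambda)$. Conservation of $V$ is the hydrostatic equation $dV^1{}_1=(V^1{}_1-V^0{}_0)\,d\lambda_0/\lambda_0$. Here $V^1{}_1-V^0{}_0=(\lambda_0-\lambda)\mu_E$ and $dV^1{}_1=\mu_E\,d\lambda_0+2\mu_B\,d\lambda$. So $V$ is exactly conserved if $\lambda$ is the function of $\lambda_0$ determined by
\[
\frac{d\lambda}{d\lambda_0}=-\frac{\lambda\,\mu_E}{2\lambda_0\,\mu_B}\,,\qquad\lambda(1)=1\,.
\]
This gives $\lambda=1-\frac12\epsilon\Psi+O(\epsilon^2\Psi^2)$. Since $|\partial^j\Psi|\le C_jL^{-j}\Psi$, the contorsion is $O(\epsilon\Psi/L)$ and the curvature is $O(\epsilon\Psi/L^2)$, uniformly in space. The metric is not flat: otherwise its lapse would be harmonic, which its interior minimum forbids.

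The tensor $T:=G+V$ is conserved and has no momentum density. Its energy density and stresses are
\[
\rho=\tfrac32\epsilon\Psi\big(1+O(\epsilon+L^{-2})\big)\,,\qquad T_{ij}=O(\epsilon+L^{-2})\,\rho\,,
\]
so it obeys the dominant energy condition. To realize it dynamically, take three minimally coupled scalars with Lagrangian
\[
-\tfrac12H_{ij}(X)\,g^{\mu\nu}\partial_\mu X^i\partial_\nu X^j-{\mathcal U}(X)\,.
\]
Choose the fixed functions $H_{ij}(\bm x):=T_{ij}+\rho\,g_{ij}$ and ${\mathcal U}(\bm x):=\rho-\frac12g^{ij}H_{ij}$. The configuration $X^i=x^i$ then has stress tensor~$T$. Since the $dX^i$ are independent, conservation of $T$ implies the scalar field equations. The matrix $H$ is positive definite, so this matter has only null characteristics and obeys the NEC in every configuration. We have an exact, isolated solution of the coupled system.

It remains to examine~$\cH_\xi$. Both of the differences
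\[
\chi_B-\chi_E=\tfrac34(\alpha+\tfrac12)\,\epsilon\Psi\,\big(1+O(\epsilon)\big)\,,\qquad\mu_B-\mu_E=\tfrac32\alpha\,\epsilon\Psi\,\big(1+O(\epsilon)\big)
\]
are negative. By~\eqref{iso}, $\cH_\xi$ is polynomial in $\xi$ and so extends to the light cone. Take $\omega=1$, $|\bm k|\le1$ and $A_0=0$. The two expressions in~\eqref{iso} are then at most $-c\,\epsilon\Psi\bm A^2$ and $-c\,\epsilon\Psi$, with $c>0$ independent of $\epsilon$ and~$L$. All other terms of~\eqref{H} contain the contorsion or the curvature. Hence
\[
\cH_\xi\le-\big(c-O(L^{-1})\big)\,\epsilon\Psi\,(\bm A^2+\pi^2)\,,
\]
and for large $L$ every point is causal.

The speeds are also real. Take $\xi^a=(\omega,\bm n)$ with $|\bm n|=1$, and fix $A$ modulo $\xi$ by $\bm n\cdot\bm A=0$. The $A_0$ part of $\xi\wedge A$ is independent of~$\omega$, so $\det\cH_\xi$ has degree at most six in~$\omega$. At $\omega=0$ the form is close to its Minkowski value and has three positive eigenvalues. At $\omega=\pm1$ it is negative definite. The determinant therefore has three roots in $(0,1)$ and three in $(-1,0)$, counted with multiplicity. Finally, $\lambda<\lambda_0$, so the cone of $g$ lies inside that of~$\eta$.

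\begin{result}\label{r6}
For all $b_2,b_3$ with $\alpha<-1/2$ there are curved, static, isolated solutions, arbitrarily close to Minkowski space, whose matter obeys the dominant energy condition and which are causal everywhere. Their three lower helicity modes have real speeds and are strictly subluminal with respect to both metrics.
\end{result}

\section{Conclusions}

We can now answer the question raised in~\cite{DWZ} for a flat fiducial metric. If no graviton may outrun light, the minimal model has no curved region of validity within its regular regime. The models with $b_2,b_3\ge0$ have no nontrivial isolated solution with NEC matter, however strong the fields. No model has a nontrivial, globally weak vacuum solution. With matter, the weak field answer changes at $c_3=1/12$: causal isolated sources are impossible above this value and exist below it. The value $c_3=1/4$ singled out in~\cite{CLR,HJR} lies on the superluminal side.

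Several cases remain open. They include matter at exactly $c_3=1/12$, strong fields that violate~\eqref{star}, and curved or dynamical fiducial metrics. Our causal solutions are also much larger than the graviton's Compton wavelength, and we have not determined how small they can be. Finally, all our statements concern classical characteristics. They do not by themselves produce closed causal curves, nor do they decide whether an advance can be resolved below the cutoff of an effective theory.

\end{document}
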